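# Exact threshold for complete synchronization in high-dimensional lattices of coupled oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider phase oscillators with Gaussian natural frequencies and nearest-neighbor coupling on a $d$-dimensional lattice of $N$ sites, with periodic or fixed boundary conditions. The coupling at which such systems lock completely has been calculated for rings and chains. We determine it in every sufficiently large fixed dimension as $N\to\infty$. It equals the largest absolute frequency up to an error of order $(\ln N)^{-1/2}$. For the locked state reached by lowering the coupling from infinity, we calculate this correction and obtain a Gumbel law with an explicit shift.

## I. Introduction

Arrays of phase oscillators model Josephson junctions, lasers and biological clocks [1]. Above a critical coupling they admit a stable state in which all units rotate together. For a ring and for a chain with fixed ends, Muruganandam, Ferreira, El-Nashar and Cerdeira [2] reduced the critical coupling to a system of transcendental equations. Other one-dimensional results are in Refs. [3–5].

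These calculations work because in one dimension the frequencies determine the currents $\sin(\theta_x-\theta_y)$ up to one constant. On a lattice there is one free constant for each independent cycle. Existing results there include a lower bound [3], as well as linear approximations and simulations [6,7]. To our knowledge, no sharp threshold for random frequencies is known in any dimension $d\ge2$.

Let $D=2d$ and $N=L^d$, and consider
$$\dot\theta_x=\omega_x+\frac KD\sum_{y\sim x}\sin(\theta_y-\theta_x),\qquad x\in\Lambda=\{1,\dots,L\}^d, \tag{1}$$
with independent standard Gaussian $\omega_x$. For $d=1$ this is the equation of Ref. [2] with $K$ rescaled. The boundary is either periodic or fixed, the latter meaning $\theta=0$ outside $\Lambda$. With $\lambda=1/K$, a locked state solves
$$\frac1D\sum_{y\sim x}\sin(\theta_x-\theta_y)=\varphi_x:=\lambda(\omega_x-\Omega). \tag{2}$$
Here $\Omega$ is the mean frequency $\bar\omega$ in the periodic case, and $\Omega=0$ in the fixed case. The state is stable if the sum over edges
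$$H_\theta(v)=\sum_{\{x,y\}}\cos(\theta_x-\theta_y)(v_x-v_y)^2$$
is positive for every nonconstant $v$ obeying the boundary condition.

Let $K_c$ be the infimum of the couplings that admit a stable locked state. As in Ref. [2], we also approach the transition from above. By the implicit function theorem, the solution $\theta=0$ at $\lambda=0$ continues as a stable branch on a maximal interval $[0,1/K_f)$. Since Eq. (2) forces $|\varphi_x|\le1$,
$$M:=\max_x|\omega_x-\Omega|\le K_c\le K_f. \tag{3}$$
The natural scale is the number $b$ with $N\,\mathbb P(|\omega_x|>b)=1$, namely
$$b=\sqrt{2\ln N}-\frac{\ln(\pi\ln N)+o(1)}{2\sqrt{2\ln N}}.$$

The result involves the response of the lattice to one oscillator that is about to slip. Let $\mathcal N_z$ be the set of neighbors of $z$, and $\mu_z$ the uniform probability on it. Let $\Pi_z$ restrict a function to $\mathcal N_z$ and subtract its mean there. For edge weights $c$, put
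$$\mathcal L_cv(x)=\frac1D\sum_{y\sim x}c_{xy}(v_x-v_y).$$
Let $\theta^*$ be the solution of Eq. (2) on $\mathbb Z^d$ with right side $\mu_0$, with $|\theta^*|\le1/2$ and vanishing at infinity. It is constructed below. Let $G_*$ be the Green function of $\mathcal L_{c^*}$, where $c^*_{xy}=\cos(\theta^*_x-\theta^*_y)$. Define
$$\Gamma=\Pi_0G_*\Pi_0^{T},\qquad J=D^{-1/2}(I-\Gamma/D)^{-1}\Pi_0G_*,\qquad Q_z=\|J\tau_z\omega\|^2 .$$
Here $(\tau_z\omega)_u=\omega_{z+u}$, with indices taken modulo $L$, for $|u|\le R:=L^{1/400}$, and $(\tau_z\omega)_u=0$ otherwise.

**Theorem.** *There is $d_0$ such that, for every fixed $d\ge d_0$ and either boundary condition, as $L\to\infty$,*
$$K_c=M+O_{\mathbb P}(1/b)=\sqrt{2\ln N}-\frac{\ln\ln N}{2\sqrt{2\ln N}}+O_{\mathbb P}\Big(\frac1{\sqrt{\ln N}}\Big), \tag{4}$$
$$K_f=\max_z\Big(|\omega_z|+\frac{Q_z}{2b}\Big)+o_{\mathbb P}(1/b), \tag{5}$$
$$\mathbb P\big(b(K_f-b)\le t\big)\to\exp(-\gamma_de^{-t}),\qquad \gamma_d=\det(I-JJ^T)^{-1/2}. \tag{6}$$
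*Moreover, $\gamma_d=\sqrt e+O(d^{-1/2})$.*

## II. Method of convex comparison

We compare Eq. (2) with a convex problem, treating the rare large frequencies as extra sources. The convex problem is controlled by combining Green function bounds with Gaussian concentration, an idea from stochastic homogenization [8].

Below, $C$ denotes absolute constants and $C_d$ constants that depend on $d$. We take $d$ large and then let $L\to\infty$. We write $B(x,r)$ for balls in the graph distance, $\nabla_e$ for the difference along an edge, $\|\cdot\|$ for the $\ell^2$ norm and $\|\cdot\|_S$ for its restriction to $S$. "With high probability" is abbreviated whp.

We use two facts about a function $F$ of independent standard Gaussians [9]. The Poincaré inequality states that $\operatorname{Var}F\le\mathbb E\|\partial_\omega F\|^2$. If $F$ is $\ell$-Lipschitz, then $\mathbb P(F>\mathbb EF+t)\le e^{-t^2/(2\ell^2)}$.

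### A. Periodic Boundary Conditions

#### 1. The convex problem

Let $\sigma$ be the odd function with $\sigma'(a)=\cos\min(|a|,1)$. It agrees with the sine on $[-1,1]$, and $1/2\le\sigma'\le1$. By strict convexity, for each $g$ there is a unique solution $\Theta(g)$ of mean zero to
$$\frac1D\sum_{y\sim x}\sigma(\theta_x-\theta_y)=g_x-\bar g. \tag{7}$$
For weights $c\in[1/2,1]$, let $G_c$ invert $\mathcal L_c$ on functions of mean zero and annihilate constants. Subtracting two equations (7) gives
$$\Theta(g+h)-\Theta(g)=G_ch, \tag{8}$$
where the weights are difference quotients of $\sigma$. The derivative of $\Theta$ at $g$ is $G_c$ with $c=\sigma'(\nabla\Theta(g))$.

**Lemma 1.** *Uniformly in $c\in[1/2,1]$,*

*(a) $\|G_ch\|_S\le C\|h\|$ whenever $|S|\le2^d$;*

*(b) $|G_c(x,y)|\le C_d(1+|x-y|)^{2-d}$.*

*Proof.* For (a) we follow Nash's argument [10], tracking the dimension. By duality it suffices to bound $\|G_cf\|$ for $f$ supported in $S$ with $\|f\|=1$. Put $v=e^{-t\mathcal L_c}(f-\bar f)$ and $u(t)=\|v\|^2$. Then $\|v\|_1\le2\|f\|_1\le2^d$.

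The eigenvalues of $\mathcal L_1$ are $d^{-1}\sum_i(1-\cos k_i)\ge2\|k\|^2/(\pi^2d)$, with $k\in[-\pi,\pi]^d$. A Euclidean ball of radius $r\sqrt d$ has volume at most $(Cr)^d$. Hence the fraction of eigenvalues below $\delta$ is at most $(C\sqrt\delta+C/L)^d$. Parseval's identity now gives, with an absolute constant $C_1$,
$$u\le(C_1\sqrt\delta+C_1/L)^d+\delta^{-1}\langle v,\mathcal L_1v\rangle .$$
Choose $\sqrt\delta=u^{1/d}/(4C_1)$. As long as $u\ge(4C_1)^d/N$, the first term is at most $u/2$, and so
$$u'\le-\langle v,\mathcal L_1v\rangle\le-u^{1+2/d}/C.$$
Thus $u(t)\le\max\{(1+t/(Cd))^{-d/2},\,C_d/N\}$. For $t\ge L^2$, the spectral gap improves this to $u(t)\le C_dN^{-1}e^{-t/(C_dL^2)}$. Therefore
$$\|G_cf\|\le\int_0^\infty\sqrt{u(t)}\,dt\le C+C_dL^2N^{-1/2},$$
which proves (a).

For (b), extend $c$ periodically to $\mathbb Z^d$. The heat kernel there obeys the Nash–Aronson bound [11]
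$$p_t(x,y)\le C_d(1+t)^{-d/2}\exp\big(-|x-y|/(C_d\sqrt{1+t})\big).$$
Sum over periodic images and integrate over $t\le L^2$. By the last bound on $u$, the zero mode and the times $t\ge L^2$ contribute at most $C_dL^{2-d}$. ∎

By Lemma 1, $\Theta(s\mu_0)=sG_c\mu_0$ decays uniformly and is bounded by $C/\sqrt D$ for $|s|\le1$. As $L\to\infty$ and $s\to\pm1$, every local limit is a decaying solution of Eq. (2) with right side $\pm\mu_0$. Such a solution, if bounded by $1/2$, is unique by the maximum principle. This constructs $\theta^*$ and shows that $\Theta(s\mu_0)\to\pm\theta^*$.

The same compactness argument, together with the square summability of the bound in (b), gives
$$c\to c^*\text{ on each edge}\quad\Longrightarrow\quad G_c(\cdot,y)\to G_*(\cdot,y)\text{ in }\ell^2. \tag{9}$$
In particular, Lemma 1 holds for $G_*$.

#### 2. The large frequencies

Define the *defects* $\mathcal B=\{x:|\omega_x|>b/10\}$ and the subset $\mathcal A=\{x:|\omega_x|>0.999\,b\}$. The following statements hold whp.

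- **(E1)** $|M-b|\le1$ and $|\bar\omega|\le L^{-3}$.
- **(E2)** Every ball of radius $R$ contains at most $m=200$ defects. If $z\in\mathcal A$, then $z$ is the only defect in $B(z,R)$.
- **(E3)** $\|\Theta(\lambda\omega)\|_{B(x,1)}\le C$ for all $x$ and all $0\le\lambda\le2/b$.

Statement (E1) is standard. For (E2), a site is a defect with probability $N^{-0.01+o(1)}$, and a ball of radius $R$ has $N^{0.0025+o(1)}$ sites. The expected number of balls with $m$ or more defects is therefore at most $N^{-1/2+o(1)}$. Since $\mathbb E|\mathcal A|\le N^{0.002+o(1)}$, the expected number of forbidden pairs also tends to zero.

For (E3), $\Theta(\lambda\omega)$ is odd in $\omega$, so it has expectation zero. By Eq. (8) and Lemma 1(a), its restriction to $B(x,1)$ is a $C/b$-Lipschitz function of $\omega$. The Poincaré inequality bounds the expected norm by $C_d/b$. Concentration then gives (E3) at fixed $x$ and $\lambda$, with failure probability at most $N^{-3}$. Take a union over $x$ and over $N$ equally spaced values of $\lambda$. Between these values the norm changes by at most $C\|\omega\|/(bN)=o(1)$.

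We work on this event from now on. A dyadic shell of radius $r\ge R/4$ contains at most $C_d(r/R)^d$ defects. Hence, for $d\ge1200$ and every $x$,
$$\sum_{z\in\mathcal B,\ |z-x|\ge R/4}|z-x|^{2-d}\le C_dL^2R^{-d}\le C_d/L. \tag{10}$$

#### 3. Bounds along the stable branch

Normalize the branch to have mean zero, and put
$$\kappa_x=\frac1D\sum_{y\sim x}\cos(\theta_x-\theta_y),\qquad V_x=\frac1D\|\Pi_x\theta\|^2 .$$
Suppose that $\theta$ solves Eq. (2), that $H_\theta\ge0$, and that
$$|\theta_x|\le\tfrac12\quad(x\notin\mathcal B),\qquad|\theta_x|\le2\quad(x\in\mathcal B). \tag{11}$$
Then $\sigma$ and the sine can differ only on edges that meet $\mathcal B$, and there they differ by at most $5$. Assign each such edge to one of its endpoints in $\mathcal B$. This gives
$$\theta=\Theta\Big(\lambda\omega+\sum_{z\in\mathcal B}\rho^z\Big),$$
where $\rho^z$ is supported in $B(z,1)$ and $\|\rho^z\|_1\le10$.

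Fix $x$ and use Eq. (8). Apply Lemma 1(a) to the at most $m$ defects in $B(x,R)$, and Lemma 1(b) with Eq. (10) to the others. With (E3), this gives $\|\theta\|_{\mathcal N_x}\le C$. Consequently,
$$\varphi_x=\sin\theta_x+O(D^{-1/2}),\qquad\kappa_x=\cos\theta_x+O(D^{-1/2}),\qquad V_x\le C/D,$$
with absolute constants.

Now $\kappa_x=H_\theta(\delta_x)/D\ge0$. Since $K\ge M$, we have $|\varphi_x|\le0.11$ outside $\mathcal B$ and $|\varphi_x|\le0.9992$ outside $\mathcal A$. For large $d$, both inequalities (11) are therefore strict, and
$$\kappa_x\ge0.03\qquad(x\notin\mathcal A). \tag{12}$$

By continuity from $\lambda=0$, these bounds hold along the entire branch. Any limit point as $K\downarrow K_f$ satisfies them too. **From now on $\theta$ denotes such a limit point, at $K=K_f$.** It is not stable, since otherwise the implicit function theorem would extend the branch.

#### 4. Where stability is lost

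**Lemma 2.** *There is a site $z_*\in\mathcal A$ with $0\le\kappa_{z_*}\le V_{z_*}$.*

*Proof.* Suppose that $\kappa_z>V_z$ for all $z\in\mathcal A$. We show that $\theta$ is stable.

Call an edge *regular* if it does not meet $\mathcal B$. Its cosine is at least $1/2$. Given $v$, let $\mathcal E$ be the sum of $(\nabla_ev)^2$ over regular edges, and $\mathcal E_z$ the part of this sum inside $B(z,2)$. By (E2), $\sum_{z\in\mathcal B}\mathcal E_z\le m\mathcal E$.

For $z\in\mathcal B$, let $\bar v_z$ be the mean of $v$ on $\mathcal N'_z=\mathcal N_z\setminus\mathcal B$. Put
$$t_z=v_z-\bar v_z,\qquad W_z=\sum_{y\in\mathcal N'_z}(v_y-\bar v_z)^2 .$$
Then $|\mathcal N'_z|W_z$ is the sum of $(v_y-v_{y'})^2$ over pairs in $\mathcal N_z'$. A pair is joined by two regular edges through $y+y'-z$, unless $y$ and $y'$ are opposite or that vertex is a defect. Different pairs use different edges, and each $y$ lies in at most $m+1$ exceptional pairs. Thus $(D-m)W_z\le2\mathcal E_z+2(m+1)W_z$, which gives
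$$W_z\le4\mathcal E_z/D. \tag{13}$$

Next let $z,z'$ be adjacent defects. At least $D/2$ of the parallel edges $\{z+u,z'+u\}$, with $u$ a unit vector, are regular. Averaging over them gives
$$(\bar v_z-\bar v_{z'})^2\le6(W_z+W_{z'}+\mathcal E_z)/D .$$
The edge $\{z,z'\}$ therefore contributes at least $-3t_z^2-3t_{z'}^2-C(\mathcal E_z+\mathcal E_{z'})/D$ to $H_\theta(v)$. By (E2), neither endpoint is in $\mathcal A$.

It remains to treat the edges from $z$ to $\mathcal N_z'$. For $z\in\mathcal B\setminus\mathcal A$, Eq. (12) shows that they contribute at least
$$(D\kappa_z-m)t_z^2-2|t_z|\sqrt{DW_z}-W_z\ge\frac D{100}t_z^2-101\,W_z .$$
For $z\in\mathcal A$ we have $\mathcal N'_z=\mathcal N_z$. The deviations $v_y-\bar v_z$ sum to zero, and the cosines on these edges have variance at most $V_z$. The contribution is thus at least
$$D\kappa_zt_z^2-2|t_z|\sqrt{DV_zW_z}-W_z\ge\tfrac12D\kappa_zt_z^2-3W_z .$$

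Summing and using Eq. (13), we find for large $d$ that
$$H_\theta(v)\ge\tfrac14\mathcal E+\sum_{z\in\mathcal B}\epsilon_zt_z^2,\qquad\epsilon_z>0.$$
If the right side vanishes, the bounds above force every $\nabla_ev$ to vanish. Hence $\theta$ is stable, a contradiction. ∎

At every site,
$$\varphi_z^2+\kappa_z^2=\Big|\frac1D\sum_{y\sim z}e^{i\theta_y}\Big|^2=\frac1{D^2}\sum_{y,y'\sim z}\cos(\theta_y-\theta_{y'}).$$
Expanding the cosine gives
$$\kappa_z^2+V_z-C_dV_z^2\le1-\varphi_z^2\le\kappa_z^2+V_z. \tag{14}$$
In particular $1-\varphi_{z_*}^2\le2V_{z_*}\le C/D$, and so $K_f\le2b$. To locate $K_f$ precisely, we need the variance $V_z$ for $z\in\mathcal A$.

#### 5. The neighbors of a nearly slipping oscillator

Let $\hat\omega$ be $\omega$ with its entry at $z$ set to zero. Define
$$U_z(\lambda,s)=\Theta(\lambda\hat\omega+s\mu_z),\qquad Y_z=\frac{32b^2}{D}\sup_{0\le\lambda\le2/b,\ |s|\le1}\|\Pi_zU_z(\lambda,s)\|^2 .$$
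Both are independent of $\omega_z$. So is $Q_z$, because $\Pi_0G_*\delta_0=0$ by symmetry.

**Lemma 3.** *(a) $\mathbb Ee^{8Y_z}\le C_d$.*

*(b) Fix $T$. Uniformly for $|\lambda b-1|\le T/b^2$ and $1-T/b^2\le|s|\le1$,*
$$b\,\Pi_zU_z-\Pi_0G_*\tau_z\omega\to0,\qquad\nabla_{z+e}U_z-\operatorname{sgn}(s)\nabla_e\theta^*\to0$$
*in probability, for each fixed edge $e$.*

*Proof.* We first show that, for every edge $e$ and every $0\le\lambda\le2/b$,
$$\mathbb E\sup_{|s|\le1}|\nabla_e\partial_\lambda U_z|\le C_d. \tag{15}$$
Put $p=\partial_\lambda\Theta(\lambda\omega)=G_{c'}\omega$, where $c'=\sigma'(\nabla\Theta(\lambda\omega))$. Testing $\mathcal L_{c'}p=\mathcal L_1G_1\omega$ against $p$ gives $\|\nabla p\|\le2\|\nabla G_1\omega\|$. Also $\mathbb E\|\nabla G_1\omega\|^2=D\operatorname{tr}G_1\le C_dN$. Translation invariance yields $\mathbb E|\nabla_ep|^2\le C_d$.

Next, $\partial_\lambda U_z=G_c\omega-\omega_zG_c\delta_z$ with $c=\sigma'(\nabla U_z)$. By Eq. (8) and Lemma 1(b),
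$$|c_e-c'_e|\le C_d(1+|\omega_z|)(1+|e-z|)^{2-d}.$$
The difference $q=G_c\omega-p$ solves $\mathcal L_cq=(\mathcal L_{c'}-\mathcal L_c)p$. Therefore, uniformly in $s$,
$$\|\nabla q\|\le C_d(1+|\omega_z|)\Big(\sum_e(1+|e-z|)^{4-2d}|\nabla_ep|^2\Big)^{1/2}.$$
The right side has bounded expectation, and Eq. (15) follows.

By symmetry $\Pi_zU_z(0,s)=0$. Integrating Eq. (15) in $\lambda$ shows that $b\sup\|\Pi_zU_z\|$ has expectation at most $C_d$. By Lemma 1(a), it is Lipschitz in $\omega$ with an absolute constant. Concentration gives (a) once $D$ is large.

The second limit in (b) follows from Eq. (15) and the convergence of $\Theta(s\mu_0)$. For the first limit, set
$$F=b\,\Pi_zU_z(1/b,\pm1)-\Pi_0G_*\tau_z\omega .$$
Lattice symmetry gives $\mathbb EF=0$. The derivative of $F$ with respect to $\omega_z$ is zero. For $u\ne z$, its derivative with respect to $\omega_u$ is
$$\Pi_zG_c\delta_u-\mathbf 1_{\{|u-z|\le R\}}\Pi_0G_*\delta_{u-z},\qquad c=\sigma'(\nabla U_z).$$
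The sum of the squared derivatives is bounded, and it tends to zero in probability by Eq. (9). The Poincaré inequality gives $\mathbb E\|F\|^2\to0$.

Finally, varying $s$ in the stated range changes $\Pi_zU_z$ by $O(b^{-2})$, by Lemma 1(a). Varying $\lambda$ changes it by $O_{\mathbb P}(b^{-3})$, by Eq. (15). ∎

We now relate $U_z$ to $\theta$. Fix $z\in\mathcal A$ and put $\eta=\Pi_z\theta$. Let $\tilde\theta$ equal $\theta$ away from $z$, and choose $\tilde\theta_z$ so that $\sum_{y\sim z}\sigma(\tilde\theta_z-\theta_y)=0$. Up to a constant, $\tilde\theta$ is $\Theta$ of the source
$$\lambda\hat\omega+\varphi_z\mu_z+\nu+\lambda\Omega\delta_z+\sum_{z'\ne z}\rho^{z'},$$
where $\nu$ is supported on $\mathcal N_z$ and
$$D\nu_y=\big[\sin(\theta_z-\theta_y)-\varphi_z\big]+\sigma(\theta_y-\tilde\theta_z).$$
Each of these two terms has mean zero on $\mathcal N_z$ and is a $1$-Lipschitz function of $\eta_y$. Thus $\|\nu\|\le2\|\eta\|/D$, and Taylor expansion gives
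$$D\nu=(1-\kappa_z)\eta+O_d(\|\eta\|^2). \tag{16}$$
By (E1), (E2) and Eqs. (8) and (10), up to an additive constant,
$$\tilde\theta=U_z(\lambda,\varphi_z)+G_c\nu+O_d(1/L)\quad\text{on }B(z,R/2). \tag{17}$$
Apply $\Pi_z$. By Lemma 1(a), the term in $\nu$ is at most $C\|\eta\|/D$ and can be absorbed. Hence
$$\|\eta\|\le2\|\Pi_zU_z\|+C_d/L,\qquad4b^2V_z\le Y_z+o(1). \tag{18}$$

#### 6. The critical coupling

Put $X_z=b(|\omega_z|-b)$ and $\xi=b(K_f-b)$. Equation (3) gives $\xi\ge\max_zX_z-o(1)$. In the other direction,
$$K_f(1-|\varphi_{z_*}|)\le K_f(1-\varphi_{z_*}^2)\le4bV_{z_*}.$$
With Eq. (18), this gives
$$\xi\le X_{z_*}+Y_{z_*}+o(1).$$

The Gaussian tail satisfies $N\,\mathbb P(X_z>-T)\le e^{2T}$ for $T\ge0$. By independence and Lemma 3(a),
$$\mathbb E\,\#\{z:X_z\le-T,\ X_z+Y_z\ge-T/2\}\le C_d\sum_{k\ge0}e^{2(T+k+1)-8(T/2+k)}\le C_de^{-2T}. \tag{19}$$
Similarly, the expected number of sites with $X_z\ge-T$ and $Y_z>T$ is at most $C_de^{-6T}$.

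Call $z$ a *top site* if $|X_z|\le T$. The variable $\max_zX_z$ is tight. Hence, outside an event whose limiting probability tends to zero as $T\to\infty$:

- $z_*$ is a top site;
- every top site has $Y_z\le T$;
- $|\xi|\le2T+1$.

Thus $\xi$ is tight, and Eq. (4) follows from Eq. (3).

At every top site we now have
$$1-\varphi_z^2=2b^{-2}\big(\xi-X_z+o(1)\big).$$
By Eqs. (14) and (18), both $\kappa_z$ and $\|\eta\|$ are $O(1/b)$. The expected number of top sites is bounded, and $U_z$ is independent of $\omega_z$. Lemma 3(b) therefore applies to all top sites simultaneously.

By Eq. (17), $\nabla\tilde\theta-\nabla U_z\to0$ locally. So the weights in Eq. (17) tend locally to $c^*$. Equations (9), (16) and (17) yield
$$b\eta=\Pi_0G_*\tau_z\omega+D^{-1}\Gamma\,b\eta+o_{\mathbb P}(1).$$
Solving for $b\eta$ gives $b^2V_z=Q_z+o_{\mathbb P}(1)$. Equation (14) then becomes
$$\xi=X_z+\tfrac12Q_z+\tfrac12b^2\kappa_z^2+o_{\mathbb P}(1).$$
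The term in $\kappa_z$ is nonnegative at every top site, and it is $o(1)$ at $z_*$ by Lemma 2. Thus $\xi$ is the maximum of $X_z+Q_z/2$ over top sites, up to $o_{\mathbb P}(1)$.

We next estimate $\Sigma=JJ^T$. Lemma 1(a) gives $\|\Gamma\|\le C$ and $\|\Sigma\|\le C/D$. For $y\in\mathcal N_0$, put $f_y=\delta_y-\mu_0$. Since $1-c^*\le C/D$, the function $f_y-\mathcal L_{c^*}f_y$ has norm $O(D^{-1/2})$. It is supported in $B(0,2)$, so the dual form of Lemma 1(a) gives $\|G_*f_y-f_y\|=O(D^{-1/2})$. Therefore
$$\operatorname{tr}\Sigma=\frac{1+O(1/D)}{D}\sum_{y\in\mathcal N_0}\|G_*f_y\|^2=1+O(D^{-1/2}).$$
This proves $\ln\gamma_d=\frac12+O(d^{-1/2})$. It also gives $\mathbb Ee^{4Q_z}\le C$, so Eq. (19) holds with $Q_z/2$ in place of $Y_z$. Letting $T\to\infty$ proves Eq. (5).

Finally, the $X_z$ converge to a Poisson process with intensity $e^{-x}dx$. The sites with $X_z\ge-T$ are whp more than $2R$ apart, and $Q_z$ depends only on the frequencies in $B(z,R)\setminus\{z\}$. Conditioning on these sites and their frequencies changes the law of the remaining frequencies in their balls by $O_{\mathbb P}(R^d/N)$ in total variation. The marks $Q_z$ are thus asymptotically independent copies of $Q=\|\zeta\|^2$, where $\zeta$ is a centered Gaussian vector with covariance $\Sigma$. Consequently,
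$$\mathbb P(\xi\le t)\to\exp\Big(-\int e^{-x}\,\mathbb P(Q/2>t-x)\,dx\Big)=\exp\big(-e^{-t}\,\mathbb Ee^{Q/2}\big).$$
Since $\mathbb Ee^{Q/2}=\det(I-\Sigma)^{-1/2}$, Eq. (6) follows. This proves the theorem for periodic boundary conditions.

The lower bound in Eq. (3) is the single-site condition of Strogatz and Mirollo [3], who showed that locking becomes improbable at fixed $K$. The theorem shows that this condition is asymptotically sharp. The linear test of Dörfler, Chertkov and Bullo [12], related to that of Lee et al. [6], asks for $K>\max_e|\nabla_eG_1\omega|$. These Gaussian variables have variance $2G_1(0,0)>2$ and decorrelate with distance. By Slepian's inequality, that test overestimates $K_c$ here by a factor of at least $\sqrt2$. The rigorous criteria of Refs. [13,14] concern states with all phase differences below $\pi/2$, a restriction that Lemma 2 does not need. Extreme-value statistics were previously used for all-to-all coupling in Ref. [15].

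### B. Fixed Ends

Now let $\theta=0$ outside $\Lambda$. Denote by $\Theta^0$, $G_c^0$ and $U_z^0$ the corresponding objects with zero boundary values, without subtracting the mean of the source.

Lemma 1 holds for $G^0_c$. Indeed, $0\le G_c^0$ is bounded by the Green function on $\mathbb Z^d$, to which the same proof applies. Count exterior sites as nondefects and discard any sources placed on them. Then the proofs of (E1)–(E3), Lemma 2 and Eqs. (14), (16) and (17) are unchanged, as is the first inequality in Eq. (18). Only Lemma 3 used the symmetry of the torus.

*Sites farther than $R$ from the boundary.* Let $U_z$ be the periodic solution for the same frequencies. The difference $w=U^0_z-U_z$ solves $\mathcal L_cw=O(L^{-3})$ in $\Lambda$. Its boundary values are bounded by $C$, by (E3) and Lemma 1. By Lemma 1(b), the source contributes $O_d(1/L)$ to $w$. What remains is a bounded $\mathcal L_c$-harmonic function.

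The De Giorgi–Nash estimate [11] provides $\alpha=\alpha(d)>0$ with the following property. A function bounded by $1$ and $\mathcal L_c$-harmonic in $B(z,R)$ has differences at most $C_dR^{-\alpha}$ along edges of $B(z,R/2)$. Hence $\nabla U_z^0-\nabla U_z=o(1/b)$ there, uniformly in $z$, $\lambda$ and $s$. At these sites, Lemma 3(b) and Eq. (18) therefore remain valid, with the periodic variable $Y_z$.

*Sites within $R$ of the boundary.* We show that whp none of them is $z_*$. Put $\Delta_z=1-\omega_z^2/b^2$. Uniformly for $0\le a\le1$,
$$\mathbb P(\Delta_z\le a)\le N^{a-1+o(1)}. \tag{20}$$
There are at most $C_dN^{1-1.99/D}$ such sites, so whp all of them have $\Delta_z\ge1/D$.

Condition on $\omega_z$, with $\Delta_z\ge1/D$. As in the proof of (E3), for each $\lambda\le2/b$,
$$\|\Theta^0(\lambda\hat\omega)\|_{\mathcal N_z}\le C\sqrt{\Delta_z} \tag{21}$$
except with probability $N^{-20\Delta_z}$. By Lemma 1(b), the $\lambda$-derivative is at most $C_dL^2b$. It thus suffices to check $L^3\le N^{6\Delta_z}$ values of $\lambda$. By Eq. (20), the total failure probability is at most
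$$N\,\mathbb E\big[N^{-14\Delta_z};\ \Delta_z\ge1/D\big]\le\sum_{k=1}^{D}N^{(k+1-14k)/D+o(1)}\to0 .$$
So whp Eq. (21) holds for all these sites and all $\lambda\le2/b$, after enlarging $C$.

Adding the source $s\mu_z$ changes the norm in Eq. (21) by at most $C/\sqrt D\le C\sqrt{\Delta_z}$. The first inequality in Eq. (18) now gives $V_z\le C\Delta_z/D+o(1)$ for such a site in $\mathcal A$. If this site were $z_*$, then $K_f\ge M$ would imply
$$\Delta_z-o(1)\le1-\varphi_z^2\le2V_z\le C\Delta_z/D+o(1).$$
This is impossible for large $d$, because $\Delta_z\ge1/D$.

Thus $z_*$ is whp farther than $R$ from the boundary. So are all top sites, since the boundary layer contains a vanishing fraction of $\Lambda$. The argument of Sec. II A 6 now applies without change and completes the proof of the theorem. ∎

## III. Conclusions

We have carried the analytical determination of the locking threshold from rings and chains to all lattices of sufficiently high dimension, with periodic or fixed boundaries. The critical coupling is the largest absolute frequency, up to an error that vanishes as the lattice grows. The stable branch that comes from strong coupling ends when a single oscillator loses its restoring force. The phase dispersion of its neighbors raises that threshold by $Q_z/(2b)$, which produces the determinant in the limit law.

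Two questions remain open. We have not evaluated $d_0$, and the proof needs it to be large, so low dimensions are not covered. Also, other stable states, such as twisted ones, might survive slightly below $K_f$. They cannot affect Eq. (4), but they could change the term of order $1/b$ in $K_c$.
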